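\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The exceptional graphs of the Maker--Breaker $H$-game]
{The exceptional graphs of the Maker--Breaker $H$-game on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $H$-game on a graph $G$, Maker and Breaker claim edges of $G$ in turn,
and Maker wins if she claims a copy of $H$. If $H$ contains a cycle, then the
threshold $p_H$ for Maker to win on $G(n,p)$ is $O(n^{-1/m^{(2)}(H)})$, where
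$m^{(2)}(H)$ is the maximum $2$-density of $H$. In 2005, Stojakovi\'c and
Szab\'o found that the threshold for the triangle is smaller by a power of $n$,
and asked which graphs behave in this way. Nenadov, Steger and Stojakovi\'c
ruled out every graph whose maximum $2$-density is not attained by a triangle.
We answer the question: the graphs sought are exactly those that contain a
triangle and satisfy three explicit sparsity conditions. We also show that
$p_H=n^{-1/2}$ if $m^{(2)}(H)=2$ and two triangles of $H$ meet or are joined by
an edge.
\end{abstract}

\maketitle

\section{Introduction}

Let $G(n,p)$ be the binomial random graph. An event holds \emph{with high
probability} if its probability tends to $1$ as $n\to\infty$, and $f\ll g$ means
that $f/g\to0$. A \emph{threshold} for an increasing graph property is a
function $\hat p(n)$ such that, with high probability, $G(n,p)$ has the property
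if $p\gg\hat p$ and lacks it if $p\ll\hat p$. We write $|G|$ and $e(G)$ for the
numbers of vertices and edges of $G$, and otherwise follow~\cite{JLR}.

R\"odl and Ruci\'nski~\cite{RR} proved that, if $H$ contains a cycle, then
$n^{-1/m^{(2)}(H)}$ is the threshold for every $2$-colouring of the edges of
$G(n,p)$ to contain a monochromatic copy of $H$. Here
\[
  m^{(2)}(H)=\max\left\{\frac{e(J)-1}{|J|-2}\colon J\subseteq H,\ |J|\ge3\right\}.
\]

Our subject is the game version of this property. In the \emph{$H$-game} on $G$,
Maker and Breaker alternately claim one free edge of $G$, with Maker starting.
Maker wins if she claims all edges of a copy of $H$, and Breaker wins otherwise.
Having a winning strategy for Maker is an increasing property of $G$, and we
denote its threshold by $p_H$. By strategy stealing, the theorem of R\"odl and
Ruci\'nski has the following consequence (see~\cite{NSS}).

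\begin{theorem}\label{thm:upper}
If $H$ contains a cycle, then there is $C>0$ such that for
$p\ge Cn^{-1/m^{(2)}(H)}$ Maker wins the $H$-game on $G(n,p)$ with high
probability.
\end{theorem}

Positional games on random graphs were introduced by Stojakovi\'c and
Szab\'o~\cite{SS}. They showed that the exponent in Theorem~\ref{thm:upper} is
correct for $K_k$ with $k\ge4$, and M\"uller and Stojakovi\'c~\cite{MS} later
found the exact order of $p_{K_k}$. In contrast, it is proved in~\cite{SS} that
$p_{K_3}=n^{-5/9}\ll n^{-1/2}$. The reason is that Maker can claim a triangle in
$K_5^-$, the graph $K_5$ with an edge removed.

Call $H$ \emph{exceptional} if, for some $\eps>0$, Maker wins the $H$-game with
high probability at $p=n^{-1/m^{(2)}(H)-\eps}$. Stojakovi\'c and
Szab\'o~\cite{SS} asked for a characterisation of the exceptional graphs.
Forests are easy to deal with, since Maker can build any given forest on a large
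enough fixed tree. For graphs with a cycle, the best previous result is the
following. A graph is \emph{strictly $2$-balanced} if it is the only one of its
subgraphs that attains its maximum $2$-density.

\begin{theorem}[Nenadov, Steger and Stojakovi\'c~\cite{NSS}]\label{thm:NSS}
Suppose that $H$ has a strictly $2$-balanced subgraph $J$ with
$m^{(2)}(J)=m^{(2)}(H)>1$ that is not a triangle. Then there is $c>0$ such that
for $p\le cn^{-1/m^{(2)}(H)}$ Breaker wins the $H$-game on $G(n,p)$ with high
probability.
\end{theorem}

The graphs with a cycle that escape Theorem~\ref{thm:NSS} contain a triangle and
have $m^{(2)}(H)=2$. It was shown in~\cite{NSS} that infinitely many of them are
exceptional. We determine exactly which ones are.

Call a vertex of $H$ \emph{plain} if it lies in no triangle of $H$. For a set
$U$ of plain vertices let
\[
  \psi(U)=2|U|-e(H[U])-\sum_T\max\{e(T,U)-1,\,0\},
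\]
where $T$ runs over the triangles of $H$ and $e(T,U)$ counts the edges between
$T$ and $U$. We say that $U$ is \emph{tight} if $\psi(U)=3$.

\begin{definition}\label{def:tame}
A graph $H$ is \emph{tame} if the following hold.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} No two triangles of $H$ share a vertex or are joined by an edge.
\item\label{T2} Every set $U$ of at least two plain vertices has $\psi(U)\ge3$.
\item\label{T3} Every tight set $U$ with $e(H[U])\ge2$ has a tight subset $U'$
  with $e(H[U'])=e(H[U])-1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For every graph $H$ there are $\eps,c>0$ such that the following hold with high
probability for the $H$-game on $G(n,p)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{main:maker} If $H$ is tame and $p\ge n^{-1/2-\eps}$, then Maker wins.
\item\label{main:breaker} If $H$ is not tame and $p\le c(n\log n)^{-1/2}$, then
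  Breaker wins.
\item\label{main:exact} If $H$ violates~\ref{T1} and $p\ll n^{-1/2}$, then
  Breaker wins.
\end{enumerate}
\end{theorem}

A graph containing a triangle has $m^{(2)}(H)\ge2$. Hence
Theorems~\ref{thm:upper}, \ref{thm:NSS} and~\ref{thm:main} together answer the
question of Stojakovi\'c and Szab\'o.

\begin{corollary}
A graph $H$ with a cycle is exceptional if and only if it is tame and contains a
triangle. Every other graph with a cycle has $p_H=n^{-1/m^{(2)}(H)+o(1)}$.
\end{corollary}

For instance, part~\ref{main:exact} gives $p_H=n^{-1/2}$ for $K_4^-$, for the
bowtie and for the triangular prism. A triangle and a $4$-cycle that share an
edge violate~\ref{T2}. Attaching a triangle to $K_{2,3}$ at a vertex of
degree~$3$ produces a tame graph, whereas attaching it at a vertex of degree~$2$
produces a graph that violates~\ref{T3}. We do not determine the best $\eps$ in
part~\ref{main:maker}, or for which graphs the logarithm in
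part~\ref{main:breaker} is needed.

\subsection{Reduction to a deterministic problem}

Lower bounds for Ramsey-type thresholds can often be reduced to colouring graphs
of bounded density~\cite{NPSS}. To solve such a problem for rainbow copies of
$K_k$, Kohayakawa, Mota, Parczyk and Schnitzer~\cite{KMPS} use the quantity
$b(G)=2e(G)-(k+1)|G|+2k$, which the density bound keeps below $2k$. They sort
graphs into a few stages according to $b(G)$, and ask less of the colouring as
$b(G)$ grows.

We take this idea from~\cite{KMPS} and apply it to strategies, with $k=3$. Put
\[
  \phi(G)=2|G|-e(G)=3-b(G)/2 .
\]
Below $n^{-1/2}$, small subgraphs of $G(n,p)$ have $\phi\ge1$, and a single edge
has $\phi=3$. This sorts the edges into three levels, and Breaker plays
differently on each. He concedes triangles only where $\phi=1$. A triangle of
Maker therefore behaves like a single vertex of weight $1$, while other vertices
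have weight $2$, and this is the origin of $\psi$.

The same three levels guide Maker. Up to small powers of $n$, she claims
$n^{1/2}$ triangles, then $n$ stars attached to them, and then $n^{3/2}$ copies
of each maximal tight set.

Closing vertex sets under a function such as $\phi$ goes back to Shelah and
Spencer~\cite{ShSp}. Strategies for Breaker based on orientations and on forest
decompositions were used in~\cite{NSS}. Exponential probability bounds were used
to beat a union bound over Breaker's options by Bednarska and
\L uczak~\cite{BL}.

Section~\ref{sec:breaker} proves parts~\ref{main:breaker} and~\ref{main:exact}
of Theorem~\ref{thm:main}, and Section~\ref{sec:maker} proves
part~\ref{main:maker}.

\section{Proof of Theorem~\ref{thm:main} for graphs that are not tame}
\label{sec:breaker}

For a set $S$ of vertices of $G$ we write $\phi(S)=\phi(G[S])$. Counting edges
gives
\begin{equation}\label{eq:submod}
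  \phi(S\cup S')+\phi(S\cap S')
  =\phi(S)+\phi(S')-e(S\setminus S',S'\setminus S).
\end{equation}
Part~\ref{main:breaker} rests on the following deterministic statement.

\begin{lemma}\label{lem:det}
Let $h\ge2$ and $L\ge3$. Suppose that in the graph $G$
\begin{equation}\label{eq:sparse}
  \phi(S)\ge1\ \text{ if }1\le|S|\le hL,
  \qquad\text{and}\qquad
  \phi(S)\ge4\ \text{ if }L<|S|\le hL.
\end{equation}
Then Breaker can ensure that every subgraph of Maker's graph with at most $h$
vertices is tame.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:breaker}]
Let $h=|H|$ and $L=\log n$. By monotonicity it suffices to
verify~\eqref{eq:sparse} when $np^2=1/(100hL)$. For $v\le hL$, the probability
that some $v$ vertices span at least $2v$ edges is at most
\[
  \Big(\frac{en}{v}\Big)^v\Big(\frac{evp}{4}\Big)^{2v}
  =\Big(\frac{e^3v}{1600hL}\Big)^v\le\frac{v}{hL}\,e^{-3v}.
\]
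For $L<v\le hL$ and large $n$, the same computation bounds the probability that
some $v$ vertices span at least $2v-3$ edges by $p^{-3}e^{-3v}\le1/n$. Both
bounds sum to $o(1)$.
\end{proof}

Breaker will split the edges into boards and always answer on the board where
Maker has just played. If his strategy prescribes no free edge, he takes an
arbitrary one. The two strategies below are known; the second is Lehman's
argument~\cite{Le}.

\begin{fact}\label{fact:strategies}
Let $F$ be a loopless multigraph on which Breaker plays second.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{str:pseudo} If any $s$ vertices span at most $2s$ edges, then he can
  ensure that no subgraph of Maker's graph has more edges than vertices.
\item\label{str:forest} If any $s\ge2$ vertices span at most $2s-2$ edges, then
  he can keep Maker's graph acyclic.
\end{enumerate}
\end{fact}

\begin{proof}
In case~\ref{str:pseudo}, $F$ has an orientation with all out-degrees at
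most~$2$~\cite{Ha}. Breaker pairs the two edges leaving a vertex, so Maker gets
at most one edge leaving each vertex.

In case~\ref{str:forest}, $F$ is a union of two forests~\cite{NW}. Breaker
maintains that, after Maker's edges are contracted, the free edges split into
two forests. When Maker claims and contracts an edge of one forest, at most one
cycle appears in the other, and Breaker takes an edge of it. Thus no free edge
is a loop when Maker is to move, and she never closes a cycle.
\end{proof}

The third strategy is a pairing, and it is responsible for~\ref{T3}.

\begin{lemma}\label{lem:pairs}
Let $\cA$ be a finite family of non-empty finite sets that contains $A\cap B$
and $A\cup B$ whenever $A,B\in\cA$ intersect. Then there are disjoint pairs of
elements of $\bigcup\cA$ such that every $A\in\cA$ with $|A|\ge2$ contains one
of the pairs or a member of $\cA$ of size $|A|-1$.
\end{lemma}

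\begin{proof}
We use induction on $|\cA|$. The maximal members are disjoint, so we may assume
that there is only one, say $E$. The case $\cA=\{E\}$ is trivial. Otherwise let
$B$ be maximal in $\cA\setminus\{E\}$ and let $D=E\setminus B$. Apply induction
to the members contained in $B$ and, separately, to those contained in $D$. If
$|D|\ge2$ and this gives no pair in $D$, add one.

Any remaining member $A$ meets both $B$ and $D$. Then $A\cup B=E$ by the choice
of $B$, so $D\subseteq A$. If $|D|\ge2$, then $A$ contains a pair. If $|D|=1$,
then $A\cap B$ is a member of size $|A|-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
For $j\in\{1,2,3\}$, a \emph{$j$-set} is a set $S$ of at most $L$ vertices with
$\phi(S)=j$. By~\eqref{eq:sparse}, every non-empty set $S$ with $|S|\le hL$ and
$\phi(S)\le3$ is a $j$-set for some $j$. All sets to which we apply this remark
have at most $hL$ vertices. The \emph{level} of an edge is the least $j$ such
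that some $j$-set contains both its ends. The two ends form a $3$-set, so every
edge has a level.

\smallskip
\noindent\emph{Level $1$.}
A \emph{core} is a maximal $1$-set. By~\eqref{eq:submod}, if two $1$-sets
intersect or are joined by an edge, then their union is a $1$-set. So distinct
cores are disjoint and no edge joins them. The edges of level~$1$ are those
inside cores. On each core Breaker uses
Fact~\ref{fact:strategies}\ref{str:pseudo}.

\smallskip
\noindent\emph{Level $2$.}
Call a vertex \emph{outer} if it lies in no core, and let a \emph{shell} be a
maximal $2$-set that contains an outer vertex. If two $2$-sets share an outer
vertex, then their intersection has $\phi\ge2$, so their union is a $2$-set.
Hence every outer vertex lies in exactly one shell. Similarly, a core that meets
a shell is contained in it. An edge of level~$2$ has an outer end, so it lies in
exactly one shell.

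Consider the multigraph formed by the edges of level~$2$ in a shell, with each
core contracted to a vertex. Any $s\ge2$ of its vertices correspond to a set
that is not inside a core, and hence has $\phi\ge2$. So they span at most $2s-2$
edges. On this multigraph Breaker uses
Fact~\ref{fact:strategies}\ref{str:forest}.

\smallskip
\noindent\emph{Level $3$.}
Let $E_3(S)$ be the set of edges of level~$3$ inside $S$. Suppose that two
$3$-sets $S$ and $S'$ share such an edge. Then $S\cap S'$ and $S\cup S'$ both
have $\phi\ge3$. By~\eqref{eq:submod}, both are $3$-sets and no edge joins
$S\setminus S'$ to $S'\setminus S$. So Lemma~\ref{lem:pairs} applies to the
family of all non-empty sets $E_3(S)$ with $S$ a $3$-set. Breaker takes an edge
from each of the resulting pairs.

\smallskip
Let $M$ be Maker's final graph. It has the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
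\item\label{B1} No subgraph of $M$ inside a core has more edges than vertices.
\item\label{B2} Every cycle of $M$ inside a $1$-set or a $2$-set lies inside a
  core.
\item\label{B3} If $S$ is a $3$-set with $E_3(S)\subseteq E(M)$ and
  $|E_3(S)|\ge2$, then some $3$-set $S'\subseteq S$ has $|E_3(S')|=|E_3(S)|-1$.
\end{enumerate}
For~\ref{B2}, note that such a cycle with an outer vertex would lie in a shell
and give Maker a cycle in the contracted multigraph. A cycle without outer
vertices cannot leave its core. For~\ref{B3}, note that $E_3(S)$ contains no
pair, and intersect $S$ with the $3$-set given by Lemma~\ref{lem:pairs}.

Now let $H\subseteq M$ have at most $h$ vertices.

\begin{claim}\label{cl:T1}
Every triangle of $M$ lies inside a core, and $H$ satisfies~\ref{T1}.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:T1}]
Let $X$ be the vertex set of a triangle of $M$. No subset of $X$ spans exactly
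two edges. So by~\ref{B3} some edge of the triangle lies in a $j$-set $S$ with
$j\le2$. Then $\phi(S\cup X)\le j$, and~\ref{B2} places $X$ in a core. Two
triangles that violate~\ref{T1} would therefore lie in the same core, contrary
to~\ref{B1}.
\end{proof}

Fix a set $U$ of at least two plain vertices of $H$. Let $J$ be the subgraph of
$H$ induced by $U$ and the triangles of $H$ that have a neighbour in $U$, and
let $t$ be the number of these triangles. By~\ref{T1},
\begin{equation}\label{eq:psiJ}
  \psi(U)=\phi(J)-2t.
\end{equation}

\begin{claim}\label{cl:low}
If $V(J)$ lies in a $1$-set or a $2$-set, then $\psi(U)\ge3$, and $\psi(U)\ge4$
unless $|U|=2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:low}]
By~\ref{B1} and~\ref{B2}, the cycles of $J$ are pairwise vertex-disjoint. Those
of length at least~$4$ therefore lie in $U$, so their number $z$ is at most
$\lfloor|U|/4\rfloor$. We have $e(J)\le|J|-1+t+z$ and $|J|=|U|+3t$.
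Now~\eqref{eq:psiJ} gives $\psi(U)\ge|U|+1-\lfloor|U|/4\rfloor$.
\end{proof}

Let $W$ be the union of $V(J)$ and all cores that meet it. For such a core $Z$,
let $J_Z$ be the subgraph of $J$ induced by its vertices in $Z$, and let $t_Z$
be the number of triangles of $J_Z$. By Claim~\ref{cl:T1} we have $\sum_Zt_Z=t$.
Counting only the edges of $J$ and those inside cores, we obtain
\begin{equation}\label{eq:W}
  \phi(W)\le\psi(U)-\sum_Z\big(\phi(J_Z)-1-2t_Z\big).
\end{equation}
By~\ref{B1} we have $\phi(J_Z)\ge\max\{2,|J_Z|\}$, where
$|J_Z|=|U\cap Z|+3t_Z$. So every term of the sum is non-negative, and it
vanishes only if $J_Z$ is a single triangle. In particular, if $\psi(U)\le2$,
then $W$ is a $1$-set or a $2$-set, contrary to Claim~\ref{cl:low}. This
proves~\ref{T2}.

To prove~\ref{T3}, suppose that $U$ is tight and $e(H[U])\ge2$. Then $|U|\ge3$,
so by Claim~\ref{cl:low} no $1$-set or $2$-set contains $W$. Hence $W$ is a
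$3$-set, equality holds in~\eqref{eq:W}, and the sum there is zero. This means
that every vertex of $U$ is outer, every core in $W$ meets $J$ in exactly one
triangle, and every edge of $G[W]$ that is not inside a core belongs to $J$.
Since non-empty subsets of cores have $\phi\ge1$, it follows that
\begin{equation}\label{eq:inside}
  \phi(S)\ge\psi(S\cap U)\qquad\text{for all }S\subseteq W.
\end{equation}

We check that $E_3(W)=E(H[U])$. An edge inside a core, or from a core to a
vertex of $U$, has level at most~$2$. Suppose that an edge of $H[U]$ lies in a
$j$-set $K$ with $j\le2$. Then $\phi(K\cap W)\ge3$ by~\eqref{eq:inside}
and~\ref{T2}. So $\phi(K\cup W)\le2$ by~\eqref{eq:submod}, a contradiction.

By~\ref{B3} there is a $3$-set $S'\subseteq W$ that spans all but exactly one of
the edges of $H[U]$. The set $U'=S'\cap U$ is tight by~\eqref{eq:inside}
and~\ref{T2}. This proves~\ref{T3} and the lemma.
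\end{proof}

To enforce only~\ref{T1}, it is enough to consider subgraphs of bounded
treewidth. This saves the logarithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:exact}]
For $v\ge7$, a graph of treewidth at most~$6$ on $v$ labelled vertices is a
spanning subgraph of a $6$-tree. There are
$\binom v6(6v-35)^{v-8}\le(6v)^v$ labelled $6$-trees~\cite{BP}, each with fewer
than $6v$ edges. So, for every $v$, there are at most $(384v)^v$ labelled graphs
of treewidth at most~$6$ on $v$ vertices. As
$\sum_{v\ge1}(384e\,np^2)^v=o(1)$, with high probability $G=G(n,p)$ is such that
\begin{equation}\label{eq:tw}
  \text{every non-empty subgraph of treewidth at most $6$ has $\phi\ge1$.}
\end{equation}

The \emph{closure} of a subgraph $F\subseteq G$ is formed as follows. While some
triangle of $G$ has an edge in $F$ but is not contained in $F$, add its missing
vertex together with the two missing edges or, if no vertex is missing, add one
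missing edge. A step of the first kind preserves $\phi$, and also any upper
bound on the treewidth that is at least~$2$. A step of the second kind lowers
$\phi$ by one and raises the treewidth by at most one.

The closures of single edges partition $E(G)$, and we call them \emph{classes}.
By~\eqref{eq:tw}, a class is formed with at most two steps of the second kind,
so it has treewidth at most~$4$.

Let $Z$ be a maximal subgraph of $G$, possibly empty, in which every component
has $\phi=1$ and treewidth at most~$4$. Then $Z$ is induced. Indeed, a further
edge inside a component contradicts~\eqref{eq:tw}, and an edge between two
components contradicts maximality. By maximality again, $Z$ is its own closure,
so it is a union of classes.

Let $C$ be any other class. We show that all its non-empty subgraphs have
$\phi\ge2$. If one of them has $\phi\le1$, then its closure is $C$, and so
$\phi(C)=1$. By the maximality of $Z$, the class $C$ shares a vertex $x$ with a
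component $Z_1$ of $Z$. Take an edge $xy$ of $C$; then $y\notin V(Z)$, as $Z$ is
induced. The graph $Z_1+xy$ has $\phi=2$ and treewidth at most~$4$, so
by~\eqref{eq:tw} its closure has treewidth at most~$5$. But this closure
contains $Z_1\cup C$, and $\phi(Z_1\cup C)\le1+1-2=0$, contrary
to~\eqref{eq:tw}.

Breaker uses Fact~\ref{fact:strategies}\ref{str:pseudo} on $Z$ and
Fact~\ref{fact:strategies}\ref{str:forest} on each class outside $Z$. All of
Maker's triangles then lie in the induced subgraph $Z$, where none of her
subgraphs has more edges than vertices. So her graph satisfies~\ref{T1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for tame graphs}\label{sec:maker}

Fix a tame graph $H$. All implicit constants in this section depend only on $H$.
Choose positive constants $\eta_3,\eta_2,\eta_1,\eps$ in this order, each
sufficiently small in terms of $H$ and the previous ones. By monotonicity we may
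take $p=n^{-1/2-\eps}$.

We first cut $H$ into the pieces that Maker will build. Contract every triangle
of $H$ to a vertex. By~\ref{T1} this gives a simple graph $H^*$ in which no two
contracted vertices are adjacent. Let $I=V(H^*)$. For $S\subseteq I$, let
$S^\circ$ be the set of plain vertices in $S$, and put
\[
  \Psi(S)=|S|+|S^\circ|-e(H^*[S]).
\]
For a set $U$ of plain vertices, let $\overline U\subseteq I$ consist of $U$ and
the triangles adjacent to it. The function $\Psi$ is submodular, and
\begin{equation}\label{eq:Psi}
  \Psi(S)\ge\psi(S^\circ),\qquad\Psi(\overline U)=\psi(U).
\end{equation}
With~\ref{T2}, this shows that two tight sets with at least two common vertices
have a tight union. Two adjacent plain vertices form a tight set, so they lie in
exactly one maximal tight set.

A \emph{piece} is a set $R\subseteq I$ of one of the following two kinds. It
comes with a set $E_R$ of edges.
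\begin{itemize}
\item \emph{Level $2$:} $R=\overline{\{u\}}$, where $u$ is a plain vertex
  adjacent to some triangle, and $E_R=E(H^*[R])$.
\item \emph{Level $3$:} $R=\overline U$, where $U$ is a maximal tight set that
  spans an edge, and $E_R=E(H[U])$.
\end{itemize}
The sets $E_R$ partition $E(H^*)$.

\begin{fact}\label{fact:pieces}
Let $R$ be a piece of level $\ell$ and let $k=|E_R|$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} If $S\supsetneq R$, then $\Psi(S)\ge\ell+1$. If $S\subseteq R$
  spans an edge of $E_R$, then $\Psi(S)\ge\ell$.
\item\label{P2} There are an ordering $e_1,\dots,e_k$ of $E_R$ and sets
  $S_1\subset\dots\subset S_k=R$ such that $\Psi(S_i)=\ell$ and the edges of
  $E_R$ spanned by $S_i$ are exactly $e_1,\dots,e_i$.
\item\label{P3} Every other piece contained in $R$ has level less than $\ell$.
  Every edge of $H^*[S_i]$ outside $E_R$ belongs to $E_{R'}$ for some piece
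  $R'\subseteq S_i$.
\end{enumerate}
\end{fact}

\begin{proof}
A triangle outside $R$ has no neighbour in $R$, so adding it raises $\Psi$ by
one. The rest of~\ref{P1} follows from~\eqref{eq:Psi}, from~\ref{T2} and, when
$\ell=3$, from the maximality of $U$. If $\ell=2$, let $S_i$ consist of $u$ and
the first $i$ triangles adjacent to it. If $\ell=3$, repeated use of~\ref{T3}
gives tight sets $U_1\subset\dots\subset U_k=U$ with $e(H[U_i])=i$, and we take
$S_i=\overline{U_i}$. Now~\ref{P2} and~\ref{P3} follow from the definition of
the pieces.
\end{proof}

List the pieces as $R_1,\dots,R_q$, with those of level~$2$ first. Maker will
build about $n^{m_j}$ copies of $R_j$, where $m_j=\ell/2-\eta_\ell$ and $\ell$
is the level of $R_j$. To count her partial copies of $H$, put
\[
  g_0(S)=|S^\circ|+(1/2-\eta_1)|S\setminus S^\circ|
  \qquad\text{for }S\subseteq I,
\]
and define recursively
\[
  c_j=g_{j-1}(R_j)-m_j,\qquad
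  g_j(S)=\begin{cases}
    g_{j-1}(S)-c_j&\text{if }R_j\subseteq S,\\
    g_{j-1}(S)&\text{otherwise.}
  \end{cases}
\]
For $0\le j\le q$ let $d_j(S)=\min\{g_j(S')\colon S\subseteq S'\subseteq I\}$.

\begin{lemma}\label{lem:exponents}
Let $R=R_j$, let $\ell$, $k$ and $S_i$ be as in Fact~\ref{fact:pieces}, and let
$d=d_{j-1}$. There is a positive $\delta=O(\eta_{\ell-1})$ for which the
following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Ea} $c_j=k/2+O(\eta_\ell)$. In particular, $c_j>0$.
\item\label{Eb} $d(R)=m_j+c_j$, and $d_j(S)=\min\{d(S),\,d(S\cup R)-c_j\}$ for
  all $S\subseteq I$.
\item\label{Ec} $d(S_i)\le(\ell+i)/2+\delta$ for all $i$. If $S\subseteq R$
  spans at least $t\ge1$ edges of $E_R$, then $d(S)\ge(\ell+t)/2-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$ and write $g=g_{j-1}$. By~\ref{P3}, and by~\ref{Ea} for
the earlier pieces,
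\begin{equation}\label{eq:g}
  g(S_i)=\frac{\ell+i}{2}+O(\eta_{\ell-1})
  \qquad\text{and}\qquad
  g(S)\ge\frac{\Psi(S)+t}{2}-O(\eta_{\ell-1})
\end{equation}
whenever $S\subseteq R$ spans at least $t$ edges of $E_R$. The case $i=k$
gives~\ref{Ea}.

By~\ref{P3}, if a piece $R'$ is not contained in $R$, then $E_{R'}$ contains no
edge of $H^*[R]$. So for $S\supsetneq R$ we have, by~\ref{P1},
\[
  g(S)-g(R)\ge\frac{\Psi(S)-\Psi(R)}{2}-O(\eta_3)>0.
\]
The function $g$ is submodular, because $c_1,\dots,c_{j-1}$ are positive. Hence
every $S'\subseteq I$ satisfies
\[
  g(S')\ge g(S'\cap R)+g(S'\cup R)-g(R)\ge g(S'\cap R).
\]
For $S\subseteq R$, the minimum that defines $d(S)$ is therefore attained inside
$R$. This gives $d(R)=g(R)=m_j+c_j$. Together with~\eqref{eq:g} and~\ref{P1}, it
also gives~\ref{Ec}. The formula for $d_j$ follows from the definitions, since
$c_j>0$.
\end{proof}

We shall use Janson's inequality~\cite[Theorem~2.14]{JLR} in the following form.
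Let $B_1,\dots,B_N$ be a list of $b$-element subsets of $E(K_n)$, with
repetitions allowed. Let $\pi_t$ be the proportion of all $N^2$ ordered pairs
$(i,i')$ with $|B_i\cap B_{i'}|=t$. Then $G(n,p)$ contains no $B_i$ with
probability at most
\begin{equation}\label{eq:janson}
  \exp\bigg(-\frac{1}{2\sum_{t=1}^b\pi_t\,p^{-t}}\bigg).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:maker}]
Split the vertex set of $G=G(n,p)$ into parts of size $\Theta(n)$: one part
$V_0$, and one part $V_u$ for each plain vertex $u$ of $H$. Maker plays in
stages $0,1,\dots,q$.

\smallskip
\noindent\emph{Stage $0$.}
We recall how Maker, moving first, claims a triangle in $K_5^-$ within five
moves~\cite{SS}. Let the vertices be $a,b,c,x,y$, with $xy$ missing. Maker takes
$ab$. By symmetry we may assume that Breaker's answer is $ac$, an edge at $x$,
or an edge outside this graph. In the first case Maker takes $bx$ and $by$,
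forcing $ax$ and $ay$. She then takes $bc$, which threatens both $cx$ and $cy$.
In the other cases she takes $ac$, forcing $bc$. She then takes $ay$, which
threatens both $by$ and $cy$.

Every non-empty $F\subseteq K_5^-$ has $n^{|F|}p^{e(F)}\ge n^{1/2-9\eps}$.
By~\eqref{eq:janson}, a fixed set of $\Theta(n)$ vertices spans no $K_5^-$ with
probability $\exp(-\Omega(n^{1/2-9\eps}))$. As $\eta_1>9\eps$, a union bound
shows that with high probability $G[V_0]$ still contains a $K_5^-$ after any
$O(n^{1/2-\eta_1})$ vertices are deleted. Maker repeatedly plays in a copy that
meets no claimed edge. For each triangle $T$ of $H$ she thus obtains a set $V_T$
of $\lceil n^{1/2-\eta_1}\rceil$ triangles of her own, all vertex-disjoint. Fix
an isomorphism from $T$ to each member of $V_T$.

A \emph{placement} is an element $x$ of $\cF_0=\prod_{i\in I}V_i$, and $x_S$
denotes its restriction to $S\subseteq I$. A placement describes a copy of $H$
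in $K_n$ whose triangles belong to Maker. It sends each edge $e$ of $H^*$ to an
edge of $K_n$. This image determines, and is determined by, the two coordinates
of $x$ at the ends of $e$.

At the end of stage $j$, Maker will have a non-empty family
$\cF_j\subseteq\cF_0$ with the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} Every $x\in\cF_j$ sends $E_{R_1}\cup\dots\cup E_{R_j}$ to edges
  of Maker.
\item\label{F2} If $x$ is uniform in $\cF_j$ and $S\subseteq I$, then every
  value that $x_S$ takes has probability $\Theta(n^{-d_j(S)})$.
\end{enumerate}
These hold for $j=0$, and for $j=q$ they mean that Maker has won.

\smallskip
\noindent\emph{Stage $j\ge1$.}
Write $\cF=\cF_{j-1}$, $m=m_j$ and $c=c_j$, and use the notation of
Lemma~\ref{lem:exponents}. Let $x$ be uniform in $\cF$. For a value $r$ of
$x_R$, let $\cF(r)$ be the set of members of $\cF$ that restrict to $r$.

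The stage has $\lceil n^m\rceil$ rounds. In each round Maker spends $k$ moves to
\emph{win} a value $r$, that is, to claim the images of $e_1,\dots,e_k$ under
$r$. These edges are free when the round starts, so the values she wins are
distinct. Let $\cF'$ be the union of the sets $\cF(r)$ over the values won so
far in this stage. At the start of a round, put
\[
  X_S(r)=\big|\{(y,z)\in\cF(r)\times\cF'\colon y_S=z_S\}\big|.
\]
By~\ref{F2} we have $\sum_rX_S(r)=O(|\cF'||\cF|n^{-d(S)})$, and therefore
\begin{equation}\label{eq:mean}
  \EE X_S(x_R)=O\big(|\cF'||\cF|\,n^{-d(S)-d(R)}\big).
\end{equation}
Call $r$ \emph{good} if $X_S(r)\le2^{|I|+k}\,\EE X_S(x_R)$ for every
$S\subseteq I$. By Markov's inequality, $x_R$ is good with probability at least
$1-2^{-k}$.

\begin{claim}\label{cl:clean}
If Maker wins a good value in every round, then the final family $\cF'$ has a
non-empty subfamily $\cF_j$ that satisfies~\ref{F1} and~\ref{F2}.
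\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:clean}]
Property~\ref{F1} holds for all of $\cF'$. Let $N=|\cF'|$. By
Lemma~\ref{lem:exponents}\ref{Eb}, we have
$N=\Theta(n^{m-d(R)}|\cF|)=\Theta(n^{-c}|\cF|)$.

Fix $S\subseteq I$ and count the pairs $y,z\in\cF'$ with $y_S=z_S$. There are
$O(N|\cF|n^{-d(S\cup R)})$ such pairs with $y_R=z_R$. Since every value won was
good, \eqref{eq:mean} shows that there are $O(n^mN|\cF|n^{-d(S)-d(R)})$ such
pairs with $y_R\ne z_R$. By Lemma~\ref{lem:exponents}\ref{Eb}, the total is
\begin{equation}\label{eq:collisions}
  O\big(N^2n^{c-d(S\cup R)}+N^2n^{-d(S)}\big)=O\big(N^2n^{-d_j(S)}\big).
\end{equation}
An \emph{$S$-fibre} of a family is a maximal non-empty subfamily whose members
agree on $S$. Let $\nu_S$ be the number of $S$-fibres of $\cF'$. By~\ref{F2} for
$\cF$, this number is both $O(n^{d(S)})$ and $O(n^{m+d(S\cup R)-d(R)})$. So
$\nu_S=O(n^{d_j(S)})$.

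By~\eqref{eq:collisions}, the $S$-fibre containing a uniform member of $\cF'$
has mean size $O(Nn^{-d_j(S)})$. Delete every member that, for some $S$, lies in
an $S$-fibre of $\cF'$ larger than $2^{|I|+2}$ times this mean. At most $N/4$
members are lost. Then, as long as the remaining family has, for some $S$, an
$S$-fibre with fewer than $2^{-|I|-2}N/\nu_S$ members, delete that fibre. Again
at most $N/4$ members are lost. At least $N/2$ members remain, and all their
$S$-fibres have size $\Theta(Nn^{-d_j(S)})$.
\end{proof}

We make these deletions according to a fixed rule, so that $\cF_j$ is determined
by $\cF'$.

\begin{claim}\label{cl:round}
With high probability $G$ is such that, however Breaker has played, Maker can
win a good value in every round of stage $j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:round}]
The \emph{record} at the start of a round consists of the sets $V_T$ with their
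isomorphisms, the list of all values won so far, and the set of edges claimed by
either player. Only $O(n^m)$ moves have been made, so there are
$\exp(O(n^m\log n))$ possible records, taken over all graphs on our vertex set.
A record determines $\cF$, $\cF'$ and the good values without reference to $G$.
Fix a record for which $\cF$ satisfies~\ref{F2}.

Take a complete binary tree with $k$ layers, and so with $b=2^k-1$ nodes. Label
it at random as follows. The root, which forms layer~$1$, receives a label
distributed as $x_{S_1}$. If a node in layer $i$ has label $s$, then its two
children independently receive labels distributed as $x_{S_{i+1}}$ conditioned
on $x_{S_i}=s$. Each leaf label is then distributed as $x_R$. The \emph{edge} of
a node in layer $i$ is the image of $e_i$ under its label.

We show that, for any $t\ge1$ given nodes, the probability that their edges take
prescribed values is
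\begin{equation}\label{eq:spread}
  O\big(n^{-(\ell+t)/2+2b\delta}\big).
\end{equation}
Expose the paths from the root to the leaves one at a time, starting with a path
that contains $t_1\ge1$ of the given nodes. Prescribing their edges prescribes
the leaf label on a set that spans at least $t_1$ edges of $E_R$. By~\ref{F2}
and Lemma~\ref{lem:exponents}\ref{Ec}, this has probability
$O(n^{-(\ell+t_1)/2+\delta})$.

Suppose that a later path leaves the exposed part after layer $i$ and contains
$t'\ge1$ given nodes not yet exposed. Conditioned on the past, its leaf label is
distributed as $x_R$ given the value of $x_{S_i}$. Prescribing the $t'$ edges
extends this value to a set $S\supseteq S_i$ that spans at least $i+t'$ edges of
$E_R$. So the conditional probability is
\begin{equation}\label{eq:later}
  O\big(n^{d(S_i)-d(S)}\big)=O\big(n^{-t'/2+2\delta}\big).
\end{equation}
Multiplying these bounds proves~\eqref{eq:spread}.

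Call a labelled tree \emph{admissible} if all its leaf labels are good and its
$b$ edges are distinct and unclaimed. There are $2^{k-1}$ leaves, so all leaf
labels are good with probability at least $1/2$. Two nodes in different layers
have different edges. By~\eqref{eq:later}, two nodes in the same layer have the
same edge with probability $o(1)$. There are $O(n^{\ell/2})$ claimed edges, so
by~\eqref{eq:spread} with $t=1$ the tree uses one with probability $o(1)$. Thus
the tree is admissible with probability at least $1/3$, and~\eqref{eq:spread}
remains valid after conditioning on this event.

All these probabilities are rational, so we can list the edge sets of the
admissible trees with multiplicities proportional to their probabilities.
By~\eqref{eq:spread}, this list has $\pi_t=O(n^{-(\ell+t)/2+2b\delta})$.
By~\eqref{eq:janson}, the probability that $G$ contains none of these edge sets
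is
\[
  \exp\big(-\Omega(n^{\ell/2-2b\delta-b\eps})\big).
\]
Since $\delta=O(\eta_{\ell-1})$, our choice of constants gives
$2b\delta+b\eps<\eta_\ell$, so the exponent of $n$ here exceeds $m$. We may
therefore take a union bound over all records. With high probability, for every
record, $G$ contains the edges of some admissible tree.

Maker plays on such a tree, starting with the edge of the root. Each answer of
Breaker lies in at most one of the two subtrees below her current node. She
moves to the root of an untouched subtree and claims its edge. After $k$ moves
she reaches a leaf and has won its label, which is good.
\end{proof}

By Claims~\ref{cl:clean} and~\ref{cl:round}, with high probability Maker
completes every stage. Any member of $\cF_q$ is then a copy of $H$ in her graph.
\end{proof}

\end{document}
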